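\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Main}{Theorem}
\newtheorem{Rem1}[Thm]{Remark}
\newenvironment{Rem}{\begin{Rem1}\rm}{\end{Rem1}}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\newcommand{\Tor}{\operatorname{Tor}}

\title{On the number of simple modules under singular equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Auslander--Reiten conjecture predicts that the stable category of an
algebra determines the number of its non-projective simple modules. We study
the same problem for the singularity category. For every $n\geq 3$ we prove that
a split finite dimensional algebra is singularly equivalent to an algebra with
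exactly $n$ simple modules if and only if the Grothendieck group of its
singularity category is generated by $n$ elements and has rank less than $n$.
The equivalence can be chosen to be of Morita type with level. We also describe
the effect of such equivalences on Hochschild homology in degree zero.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a finite dimensional algebra over a field $k$. Its singularity
category $D_{sg}(A)$, due to Buchweitz \cite{Buchweitz} and Orlov \cite{Orlov},
is what remains of the bounded derived category when the perfect complexes are
made zero. For selfinjective $A$ it is the stable module category
\cite{KV,Rickard}. Chen and Sun \cite{ChenSun} extended Brou\'e's stable
equivalences of Morita type \cite{Broue} to this setting, and Wang \cite{Wang}
enlarged their notion to that of a singular equivalence of Morita type with
level.

Zhou and Zimmermann \cite{ZZ} proved that the equivalences of Chen and Sun
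preserve Hochschild homology in all positive degrees, and Wang extended this to
equivalences with level. Degree zero is of a different nature, because it
involves the number $\ell(A)$ of simple modules. For stable equivalences of
Morita type, its invariance amounts to the Auslander--Reiten conjecture on the
number of non-projective simple modules \cite{ARS,LZZ}. That conjecture is known
for representation-finite algebras \cite{MV} and for special biserial algebras
\cite{AZ}; see \cite{Biserial} for recent progress on biserial algebras.

So what does the singularity category know about $\ell(A)$? Certainly not the
number itself, since a one-point extension adds a simple module and leaves
$D_{sg}(A)$ unchanged \cite{ChenSchur}. The problem is how \emph{few} simple
modules are needed. There is an evident lower bound. The group $K_0(D_{sg}(A))$
is the cokernel of the Cartan matrix, so it is generated by $\ell(A)$ elements
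and has rank less than $\ell(A)$. Our main result is that, from three simple
modules on, there is no other restriction.

\begin{Main}
Let $A$ be a split finite dimensional algebra over any field and let $n\geq 3$.
Then $A$ is singularly equivalent to an algebra with exactly $n$ simple modules
if and only if $K_0(D_{sg}(A))$ is generated by $n$ elements and has rank less
than $n$. In this case the equivalence can be chosen to be of Morita type with
level.
\end{Main}

For example, the stable category of any Brauer tree algebra, however many edges
the tree has, is the singularity category of an algebra with three simple
modules. For a group algebra in characteristic $p$, the least possible number of
simple modules is the number of $p$-regular classes of positive defect, as soon
as there are three such classes.

Earlier methods for lowering the number of simple modules, such as those of Chen
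\cite{ChenSchur}, of Psaroudakis, Skarts{\ae}terhagen and Solberg \cite{PSS} and
of Qin \cite{Qin}, pass from $A$ to $eAe$ or to $A/AeA$. They require certain
modules to have finite projective dimension, and they give no reduction for an
indecomposable selfinjective algebra. We proceed differently. We write the
radical of $A$ as a tensor product over an auxiliary algebra $\Gamma$ and
exchange the two factors. This is modelled on Williams' strong shift equivalence
\cite{Williams}, whose categorical counterpart for path algebras and algebras
with radical square zero appears in work of Smith \cite{Smith} and Chen
\cite{ChenRad}. The point is that, once $\Gamma$ is allowed to have relations,
a mere linear dependence between dimension vectors yields such a factorisation.
The form of the theorem was suggested by Franks' classification of flow
equivalence \cite{Franks} and by Lazarev's cancellation of Weinstein handles
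\cite{Lazarev}. Neither is used in the proof.

The theorem does not decide the Auslander--Reiten conjecture itself, since the
algebras we construct are in general not selfinjective. It is false for $n=1$,
and we leave the case $n=2$ open.

Section~\ref{prelim} fixes the definitions and recalls a criterion for
equivalences with level. Section~\ref{exchange} contains the exchange
construction. The main theorem is proved in Section~\ref{number}, and
Section~\ref{hochschild} deals with Hochschild homology.

\section{Singularity categories and equivalences with level}\label{prelim}

Throughout, $k$ is a field, algebras are non-zero and finite dimensional over
$k$, and modules are finite dimensional right modules unless stated otherwise.
An algebra is \emph{split} if its quotient by the radical is a product of matrix
algebras over $k$. We write $A^e=A^{op}\otimes_kA$ and
$$D_{sg}(A)=D^b(\mathrm{mod}(A))/K^b(\mathrm{proj}(A)).$$
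Two algebras are \emph{singularly equivalent} if their singularity categories
are equivalent as triangulated categories.

Let $\ell=\ell(A)$, and let $\dv X\in\Z^\ell$ be the row vector of composition
multiplicities of a module $X$. The Cartan matrix $C_A$ has as rows the
dimension vectors of the indecomposable projective modules. The right exact
sequence of Grothendieck groups attached to a Verdier quotient gives
\begin{equation}\label{K0}
K_0(D_{sg}(A))\simeq \Z^\ell/\Z^\ell C_A .
\end{equation}

\begin{Def}[\cite{Wang}]
Two algebras $A$ and $B$ are singularly equivalent of Morita type with level
$m\geq 0$ if there are bimodules ${}_AU_B$ and ${}_BV_A$, projective on either
side, such that
$$U\otimes_BV\simeq\Omega^m_{A^e}(A)\quad\text{and}\quad
V\otimes_AU\simeq\Omega^m_{B^e}(B)$$
in the stable categories of bimodules. We write $A\sim B$ if this holds for some
$m$.
\end{Def}

In this case $-\otimes_AU$ is a triangle equivalence
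$D_{sg}(A)\to D_{sg}(B)$, see \cite{Wang}. Tensoring with a bimodule which is
projective on either side is exact and preserves projective bimodules, so it
commutes stably with syzygies of bimodules. It follows that $\sim$ is an
equivalence relation. Morita equivalent algebras are related with level $0$, and
so are $A$ and $A\times k$.

The next criterion is known, cf.\ \cite{Dalezios,Qin}. We include the argument.

\begin{Lem}\label{level}
Let ${}_AY_B$ and ${}_BX_A$ be bimodules of finite projective dimension on
either side. Suppose that $Y\otimes_B^{\mathbb L}X\simeq A[-1]$ in $D_{sg}(A^e)$
and that $X\otimes_A^{\mathbb L}Y\simeq B[-1]$ in $D_{sg}(B^e)$. Then $A\sim B$.
\end{Lem}

\begin{proof}
For large $s$, the $s$-th bimodule syzygies $X'$ of $X$ and $Y'$ of $Y$ are
projective on either side. The derived tensor product with any of $X,Y,X',Y'$
takes perfect complexes of bimodules to perfect complexes of bimodules. For
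instance $(A\otimes_kB)\otimes_BX=A\otimes_kX$ has finite projective dimension
over $A^e$, because $X_A$ has finite projective dimension. Hence
$$Y'\otimes_BX'\simeq A[-2s-1]\simeq\Omega_{A^e}^{2s+1}(A)
\quad\text{in }D_{sg}(A^e),$$
and likewise for $X'\otimes_AY'$. Morphisms between two modules in a singularity
category are the direct limit of the stable morphisms between their syzygies
\cite{KV}. So two modules which are isomorphic there have stably isomorphic
$t$-th syzygies for all large $t$. Thus $U=\Omega^t(Y')$ and $V=X'$ give an
equivalence with level $2s+t+1$ when $t$ is large.
\end{proof}

\section{Factorisations of the radical give singular equivalences}
\label{exchange}

In this section $A$ is split and basic, with radical $J$. We fix a decomposition
$A=S\oplus J$, where $S=ke_1\oplus\dots\oplus ke_\ell$ is spanned by a complete
set of orthogonal primitive idempotents. Then $C_A=(\dim e_iAe_j)_{i,j}$. We
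call an algebra \emph{directed} if it is given by a quiver without oriented
cycles and admissible relations. Such an algebra has finite global dimension,
and finite projective dimension as a bimodule over itself.

\begin{Def}
A factorisation of $J$ over a directed algebra $\Gamma$ consists of bimodules
${}_SN_\Gamma$ and ${}_\Gamma M_A$ with $\Tor_i^\Gamma(N,M)=0$ for all $i>0$,
together with an isomorphism of $S$-$A$-bimodules
$$N\otimes_\Gamma M\stackrel{\sim}{\lra}J,\qquad
n\otimes m\longmapsto\langle n,m\rangle .$$
\end{Def}

Given a factorisation, consider the $\Gamma$-bimodule $I=M\otimes_SN$ and put
$$(m\otimes n)(m'\otimes n')=m\langle n,m'\rangle\otimes n'.$$
This is a map of $\Gamma$-bimodules $I\otimes_\Gamma I\to I$. It is associative
since the pairing is $A$-linear on the right. So
$$B=\Gamma\oplus I$$
is an algebra with subalgebra $\Gamma$ and ideal $I$. This ideal is nilpotent,
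as $I^{t+1}\subseteq MJ^t\otimes_SN$. Therefore $B$ is split and basic, and
$\ell(B)=\ell(\Gamma)$.

\begin{Thm}\label{swap}
For every factorisation of $J$ we have $A\sim B$.
\end{Thm}

\begin{proof}
Since $S$ is semisimple, the vanishing of $\Tor^\Gamma_i(N,M)$ implies
\begin{equation}\label{tor}
\Tor_i^\Gamma(N,B)=\Tor_i^\Gamma(B,M)=\Tor_i^\Gamma(B,B)=0\qquad(i>0).
\end{equation}
Consider the $A$-$\Gamma$-bimodule $Y=A\otimes_SN$ and the $\Gamma$-$A$-bimodule
$X=M\otimes_SA$. We let $I$ act on them by
\begin{align*}
(a\otimes n)(m\otimes n')&=a\langle n,m\rangle\otimes n',\\
(m\otimes n)(m'\otimes a)&=m\langle n,m'\rangle\otimes a
 -m\otimes\langle n,m'\rangle a .
\end{align*}
These actions are compatible with those of $\Gamma$ and of $A$, and the first is
clearly associative. For the second, put $j=\langle n,m'\rangle$ and
$j'=\langle n',m''\rangle$. Then
\begin{align*}
(m\otimes n)\bigl((m'\otimes n')(m''\otimes a)\bigr)
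&=(m\otimes n)(m'j'\otimes a-m'\otimes j'a)\\
&=mjj'\otimes a-mj\otimes j'a\\
&=(mj\otimes n')(m''\otimes a).
\end{align*}
So we have bimodules ${}_AY_B$ and ${}_BX_A$. We check the hypotheses of
Lemma~\ref{level}.

The modules ${}_AY$ and $X_A$ are projective. From $B=\Gamma\oplus I$ and
$A=S\oplus J$ we see that the maps
\begin{align*}
N\otimes_\Gamma B&\lra Y,& n\otimes b&\longmapsto(1\otimes n)b,\\
B\otimes_\Gamma M&\lra X,& b\otimes m&\longmapsto b(m\otimes 1)
\end{align*}
are bijective. Indeed, the first is the identity of $N\oplus(J\otimes_SN)$. The
second is the endomorphism of $M\oplus(M\otimes_SJ)$ which fixes $M$ and sends
$m\otimes j$ to $mj-m\otimes j$. As $\Gamma$ has finite global dimension,
\eqref{tor} shows that $Y_B$ and ${}_BX$ have finite projective dimension.
Moreover
$$Y\otimes_B^{\mathbb L}X\simeq N\otimes_\Gamma^{\mathbb L}M\otimes_SA
\simeq J\otimes_SA$$
is concentrated in degree zero. So is $X\otimes_A^{\mathbb L}Y$.

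Let $d:A\to A\otimes_SA$ be the derivation $d(a)=a\otimes1-1\otimes a$. The rule
$$(a\otimes n)\otimes(m\otimes a')\longmapsto a\,d(\langle n,m\rangle)\,a'$$
defines a map of $A$-bimodules $Y\otimes_BX\to A\otimes_SA$. It is balanced over
$I$ because $j\,d(j')=d(jj')-d(j)j'$. On $J\otimes_SA$ it is the map
$j\otimes a\mapsto d(j)a$, which is a bijection onto the kernel of the
multiplication. We obtain an exact sequence of $A$-bimodules
$$0\lra Y\otimes_BX\lra A\otimes_SA\lra A\lra 0$$
with projective middle term.

For the other product, we have isomorphisms of $\Gamma$-$B$-bimodules
$$X\otimes_AY\simeq M\otimes_SY\simeq M\otimes_SN\otimes_\Gamma B
=I\otimes_\Gamma B .$$
By the definition of $X$, the left action of $x\in I$ on the last term is
$$x(x'\otimes b)=xx'\otimes b-x\otimes x'b .$$
Let $\delta:B\to B\otimes_\Gamma B$ be the derivation
$\delta(b)=b\otimes1-1\otimes b$. The Leibniz rule shows that
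$x\otimes b\mapsto\delta(x)b$ is a map of $B$-bimodules, and again it is a
bijection onto the kernel of the multiplication. So the sequence
$$0\lra X\otimes_AY\lra B\otimes_\Gamma B\lra B\lra0$$
is exact. Let $P$ be a finite projective bimodule resolution of $\Gamma$. The
homology of $B\otimes_\Gamma P\otimes_\Gamma B$ is $\Tor^\Gamma_*(B,B)$. By
\eqref{tor}, this complex is a finite projective bimodule resolution of
$B\otimes_\Gamma B$. Now Lemma~\ref{level} applies.
\end{proof}

The simplest non-trivial factorisation performs a row operation on the Cartan
matrix. The resulting algebra is a twisted tensor product of the kind studied by
Orlov \cite{OrlovTwisted}. For $p\neq q$, let $E_{pq}$ be the elementary matrix
whose left action adds row $q$ to row $p$. Let $\mathcal E_\ell$ be the
\emph{monoid} generated by these $\ell\times\ell$ matrices.

\begin{Cor}\label{rows}
For every $g\in\mathcal E_\ell$ there is a split basic algebra $B\sim A$ with
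$C_B=gC_A$. If $\ell\geq2$, then $g$ can be chosen so that all entries of $C_B$
are at least $2$.
\end{Cor}

\begin{proof}
It suffices to treat $g=E_{pq}$. Let $\Gamma=S\oplus kx$ with $x=e_pxe_q$. Take
$N=\Gamma/kx=S$ and $M=\Gamma\otimes_SJ$. Then ${}_\Gamma M$ is projective and
$N\otimes_\Gamma M=J$, so this is a factorisation. As an $S$-bimodule,
$B=\Gamma\oplus(\Gamma\otimes_SJ)$ is $\Gamma\otimes_SA$. Hence
$C_B=C_\Gamma C_A=E_{pq}C_A$. The last assertion holds because $C_A$ is
non-negative and has no zero column.
\end{proof}

\section{Singular equivalences and the number of simple modules}\label{number}

For an algebra $A$, let $\mu(A)$ be the least number of generators of
$K_0(D_{sg}(A))$, increased by one if this group is free. The zero group counts
as free. Thus $n\geq\mu(A)$ means exactly that $K_0(D_{sg}(A))$ is generated by
$n$ elements and has rank less than $n$.

\begin{Thm}\label{main}
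Let $A$ be a split algebra over a field $k$ and let $n\geq3$. The following are
equivalent.
\begin{enumerate}
\item $n\geq\mu(A)$.
\item $A$ is singularly equivalent to an algebra with exactly $n$ simple
modules.
\item $A$ is singularly equivalent of Morita type with level to an
indecomposable split basic algebra with exactly $n$ simple modules.
\end{enumerate}
\end{Thm}

The proof rests on the following proposition, which turns a statement about
dimension vectors into a statement about modules. Recall that a module is
\emph{sincere} if all entries of its dimension vector are positive.

\begin{Prop}\label{family}
Let $A$ be an algebra and let $X_1,\dots,X_m$ be sincere $A$-modules. Suppose
that their dimension vectors lie in a subgroup $\Lambda\subseteq\Z^{\ell(A)}$ of
rank $n\geq3$. Then there are a directed algebra $\Gamma$ with $n$ simple
modules, a bimodule ${}_\Gamma M_A$ and $\Gamma$-modules $N_1,\dots,N_m$ such
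that
$$N_i\otimes_\Gamma M\simeq X_i\quad\text{and}\quad
\Tor_j^\Gamma(N_i,M)=0\qquad(1\leq i\leq m,\ j>0).$$
\end{Prop}

\begin{proof}
We first resolve all the $X_i$ by the same $n$ modules.

\medskip\noindent
\textbf{Claim 1}: There are $A$-modules $M_1,\dots,M_n$, positive integers
$a_i,b_i,c_{is}$ and exact sequences
\begin{equation}\label{res}
0\lra M_1^{a_i}\lra M_2^{b_i}\lra\bigoplus_{s=3}^nM_s^{c_{is}}\lra X_i\lra0
\qquad(1\leq i\leq m).
\end{equation}

The claim is proved below. Granting it, we take for $\Gamma$ the universal
algebra over which the complexes \eqref{res} can be written down.

For each $i$, index the summands of the first term of \eqref{res} by
$u=1,\dots,a_i$, those of the second by $v=1,\dots,b_i$, and those of the third
by a set $Q_i$. Write $M_{s(q)}$ for the summand with index $q\in Q_i$. The
quiver of $\Gamma$ has $n$ vertices, with idempotents $f_1,\dots,f_n$. For all
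$i,u,v$ and $q\in Q_i$ it has distinct arrows
$$\alpha^i_{vu}=f_2\alpha^i_{vu}f_1,\qquad
\beta^i_{qv}=f_{s(q)}\beta^i_{qv}f_2 .$$
The relations are
$$\rho^i_{qu}=\sum_v\beta^i_{qv}\alpha^i_{vu}\qquad
(1\leq i\leq m,\ q\in Q_i,\ 1\leq u\leq a_i).$$
There are no paths of length three, so the ideal of relations is the linear span
of the $\rho^i_{qu}$.

Put $M=M_1\oplus\dots\oplus M_n$. Let $f_s$ act on the left as the projection
onto $M_s$, and let the arrows act as the corresponding components of the maps
in \eqref{res}. The relations are satisfied because \eqref{res} is a complex.
Hence $M$ is a $\Gamma$-$A$-bimodule.

Left multiplication by the matrices $\alpha^i=(\alpha^i_{vu})$ and
$\beta^i=(\beta^i_{qv})$ gives a complex of projective $\Gamma$-modules
\begin{equation}\label{proj}
0\lra(f_1\Gamma)^{a_i}\stackrel{\alpha^i}{\lra}(f_2\Gamma)^{b_i}
\stackrel{\beta^i}{\lra}\bigoplus_{q\in Q_i}f_{s(q)}\Gamma .
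\end{equation}
We show that it is exact. The map $\alpha^i$ is injective, since
$f_1\Gamma=kf_1$ and distinct arrows are linearly independent. Let
$(\lambda_vf_2+z_v)_v$ lie in the kernel of $\beta^i$, where $\lambda_v\in k$
and $z_v\in f_2\Gamma f_1$. Fix $q\in Q_i$. Paths of length one give
$\sum_v\lambda_v\beta^i_{qv}=0$, so all $\lambda_v$ vanish. Paths of length two
show that, in the path algebra, $\sum_v\beta^i_{qv}z_v$ is a linear combination
of relations. The only relations involving one of the arrows $\beta^i_{qv}$,
for our fixed $i$ and $q$, are the $\rho^i_{qu}$. Therefore
$\sum_v\beta^i_{qv}z_v=\sum_u\nu_u\rho^i_{qu}$ with scalars $\nu_u$. Comparing
the coefficients of $\beta^i_{qv}$ gives $z_v=\sum_u\alpha^i_{vu}\nu_u$ for all
$v$, as required.

So \eqref{proj} is a projective resolution of the cokernel $N_i$ of $\beta^i$.
The functor $-\otimes_\Gamma M$ takes it to the resolution \eqref{res} of $X_i$.
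This proves the proposition.
\end{proof}

\begin{proof}[Proof of Claim 1]
The idea is that of Heller's description of equality in Grothendieck groups
\cite{Heller}: a relation between dimension vectors comes from short exact
sequences, once enough direct summands are added. Here the same summands must
serve for all $i$. Put $x_i=\dv X_i$.

\emph{Step 1. There is a surjective homomorphism $f:\Lambda\to\Z$ with
$f(x_i)>0$ for all $i$, whose kernel contains a vector with positive entries.}
Write $|x|$ for the sum of the entries of $x$, and $x(p)$ for its $p$-th entry.
Choose $0\neq z\in\Lambda$ with $|z|=0$, and $p$ with $z(p)<0$. Let $i_0$
minimise $x_i(p)/|x_i|$. For a large integer $T$, the vector $w=Tx_{i_0}+z$ has
positive entries, and
$$w(p)/|w|<x_i(p)/|x_i|\qquad\text{for all }i.$$
A suitable positive rational multiple of $x\mapsto|w|\,x(p)-w(p)\,|x|$ is the
required $f$. We put $b_i=f(x_i)$.

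The group $\ker f$ has rank $n-1\geq2$. After dividing $w$ by a positive
integer, we can extend it to a basis $w,w_3,\dots,w_n$ of $\ker f$. For every
integer $T'$, the vectors
\begin{equation}\label{basis}
u_1=w_3+(T'+1)w,\qquad u_s=w_s+T'w\quad(3\leq s\leq n)
\end{equation}
form another basis. All their entries tend to infinity with $T'$.

\emph{Step 2. Choice of the modules $M_s$ for $s\neq2$.}
Choose a finite set $\Xi$ of isomorphism classes of non-zero modules which
contains the simple modules and the $X_i$, and such that each non-simple
$\xi\in\Xi$ is the middle term of an exact sequence
\begin{equation}\label{xi}
0\lra\xi'\lra\xi\lra\xi''\lra0\qquad\text{with }\xi',\xi''\in\Xi .
\end{equation}
The simple modules together with the non-zero terms of one composition series of
each $X_i$ will do. Fix the sequences \eqref{xi}. Sums over $\xi$ will run over
the non-simple elements of $\Xi$.

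Let $F$ be the free abelian group with basis $\Xi$. An element of $F$ with
non-negative coefficients will be identified with the corresponding direct sum
of modules. By induction on length, every element of $\Xi$ is congruent to a sum
of simple modules modulo the elements
$$r_\xi=\xi'-\xi+\xi''.$$
Hence the $r_\xi$ generate the kernel of the surjection
$\dv:F\to\Z^{\ell(A)}$.

Take $T'$ large in \eqref{basis}. For $s\neq2$ we can then find $M_s\in F$ with
$\dv M_s=u_s$ and with all coefficients greater than $\#\Xi$: take $\#\Xi+1$
copies of each element of $\Xi$ and add simple modules. In particular, all
coefficients of
\begin{equation}\label{pos}
L=M_1-\sum_\xi\xi'\qquad\text{and}\qquad
R=\sum_{s\geq3}M_s-\sum_\xi\xi''
\end{equation}
are positive.

\emph{Step 3. Choice of $M_2$.}
Choose $V\in F$ with $\dv V\in\Lambda$ and $f(\dv V)=-1$. The dimension vector of
$X_i+b_iV$ lies in $\ker f$. So there are integers $\gamma_{is}$ and
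$\kappa_{i\xi}$ with
$$X_i+b_iV=\sum_{s\neq2}\gamma_{is}M_s-\sum_\xi\kappa_{i\xi}r_\xi
\qquad\text{in }F.$$
For an integer $t$, put
$$M_2=V+t\Bigl(\sum_{s\neq2}M_s-\sum_\xi r_\xi\Bigr)
=V+t\Bigl(L+R+\sum_\xi\xi\Bigr)$$
and
$$a_i=\gamma_{i1}+tb_i,\qquad c_{is}=\gamma_{is}+tb_i\ \ (s\geq3),\qquad
d_{i\xi}=\kappa_{i\xi}+tb_i .$$
Then
\begin{equation}\label{balance}
X_i+b_iM_2=a_iM_1+\sum_{s\geq3}c_{is}M_s-\sum_\xi d_{i\xi}r_\xi .
\end{equation}
Define $L_i,R_i\in F$ by the first and the last of the following equations. The
middle one then follows from \eqref{balance}.
\begin{align*}
a_iM_1&=L_i+\sum_\xi d_{i\xi}\,\xi',\\
b_iM_2&=L_i+\sum_\xi d_{i\xi}\,\xi+R_i,\\
\sum_{s\geq3}c_{is}M_s&=\sum_\xi d_{i\xi}\,\xi''+R_i+X_i .
\end{align*}
The elements $L_i-tb_iL$ and $R_i-tb_iR$ do not depend on $t$. Since $b_i>0$ and
the elements \eqref{pos} have positive coefficients, we can choose $t$ so large
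that all the integers $a_i,c_{is},d_{i\xi}$ and all coefficients of
$M_2,L_i,R_i$ are positive. The three equations are then direct sum
decompositions of modules. We obtain \eqref{res} as the direct sum of the exact
sequences
$$\begin{array}{ccccccccccc}
0&\to&L_i&\stackrel{1}{\to}&L_i&\to&0&\to&0&\to&0,\\
0&\to&0&\to&R_i&\stackrel{1}{\to}&R_i&\to&0&\to&0,\\
0&\to&0&\to&0&\to&X_i&\stackrel{1}{\to}&X_i&\to&0,\\
0&\to&\xi'&\to&\xi&\to&\xi''&\to&0&\to&0,
\end{array}$$
where the last one is taken $d_{i\xi}$ times for each $\xi$.
\end{proof}

We want to apply Proposition~\ref{family} to the radicals of the indecomposable
projective modules. Their dimension vectors are the rows of $C_A-1$, whereas
$\mu(A)$ is defined by $C_A$. The next lemma connects the two.

\begin{Lem}\label{matrix}
Let $\ell\geq4$ and let $C$ be an $\ell\times\ell$ matrix of non-negative
integers. Suppose that $C$ has rank at least $2$ and that the greatest common
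divisor of its entries is $1$. Then $gC-1$ is singular for some
$g\in\mathcal E_\ell$.
\end{Lem}

\begin{proof}
Let $\mathcal P$ be the set of primitive column vectors in $\Z^\ell$ having both
a positive and a negative entry.

\medskip\noindent
\textbf{Claim 2}: For any $x,y\in\mathcal P$ there is $g\in\mathcal E_\ell$ with
$gy=x$.

\medskip
Again we postpone the proof of the claim. By the Smith normal form, $C\Z^\ell$
contains a primitive vector $y_0$. Having rank at least $2$, it also contains a
vector $y_1\neq0$ whose entries sum to zero. If $y_0$ and $y_1$ are
proportional, put $y=y_0$. Otherwise let $\Delta$ be a non-zero $2\times2$ minor
of $(y_0,y_1)$, and put $y=y_0+t\Delta y_1$ with $t$ large. A common divisor of
the entries of $y$ divides the corresponding minor of $(y,y_1)$, which is
$\Delta$. It therefore divides $y_0$. So in both cases $y\in\mathcal P$.

Write $y=Cx$ with $x\in\Z^\ell$. Then $x$ is primitive, and it has entries of
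both signs because $C$ is non-negative. Claim~2 provides $g$ with $gCx=x$.
\end{proof}

\begin{proof}[Proof of Claim 2]
Consider the following move. If the entries of $y$ other than $y(p)$ include a
positive and a negative one, change $y(p)$ by any multiple of their greatest
common divisor. This move is reversible. It is effected by an element of
$\mathcal E_\ell$, because a submonoid of $\Z$ with elements of both signs is a
subgroup. So it suffices to connect any two elements of $\mathcal P$ by moves.

Call a pair of positions an \emph{anchor} of $y$ if the two entries there are
coprime and of opposite signs. Entries outside an anchor can be changed at will.
If $\{i,p\}$ is an anchor and $q$ is a third position, we can make $\{i,q\}$ an
anchor by setting $y(q)=\pm1$. Thus an anchor can be moved to any pair of
positions. Now let $x$ and $y$ both have anchors. Since $\ell\geq4$, we can move
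the anchor of $y$ to a pair disjoint from that of $x$. We then copy the two
anchor entries of $x$ into $y$, and afterwards all the other entries.

It remains to give an arbitrary $y\in\mathcal P$ an anchor. Choose $i,j$ with
$y(i)>0>y(j)$, and a third position $p$. Let $d$ be the greatest common divisor
of the entries other than $y(p)$. It is coprime to $y(p)$. Let $h$ be the
product of the primes which divide $y(i)$ but not $y(p)$. For large $t$, the
integer $y(p)+d(h-t\,y(i))$ is negative and coprime to $y(i)$. Putting it in
position $p$ makes $\{i,p\}$ an anchor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (3) implies (2). By \eqref{K0}, (2) implies (1), since a Cartan matrix
is never zero.

Assume (1). It is enough to find a split basic algebra $B\sim A$ with
$\ell(B)=n$. Indeed, Corollary~\ref{rows} then allows us to make all Cartan
invariants positive, and hence the algebra indecomposable. We may suppose that
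$A$ is basic. Put $\ell=\ell(A)$. If $\ell\leq n$, take $B=A\times k^{n-\ell}$.

Let $\ell>n$, so that $\ell\geq4$. As $\mu$ is invariant under $\sim$, it
suffices by induction to find a split basic $B\sim A$ with $\ell(B)=\ell-1$.
By Corollary~\ref{rows} we may suppose that all entries of $C_A$ are at least
$2$. The group \eqref{K0} is generated by fewer than $\ell$ elements, so no
prime divides all entries of $C_A$. It has rank at most $n-1\leq\ell-2$, so
$C_A$ has rank at least $2$. Take $g$ as in Lemma~\ref{matrix}. The entries of
$gC_A$ are still at least $2$. Using Corollary~\ref{rows} once more, we may
therefore suppose that
$$C_A-1\ \text{ is singular and has positive entries.}$$

Write $A=S\oplus J$ as in Section~\ref{exchange}, and put $X_i=e_iJ$. The vector
$\dv X_i$ is the $i$-th row of $C_A-1$. So the $X_i$ are sincere, and their
dimension vectors lie in a subgroup of rank $\ell-1\geq3$.
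Proposition~\ref{family} gives a directed algebra $\Gamma$ with $\ell-1$ simple
modules, a bimodule $M$ and modules $N_i$. Make $N=\bigoplus_iN_i$ an
$S$-$\Gamma$-bimodule by setting $e_iN=N_i$. Then $N$ and $M$ form a
factorisation of $J$ over $\Gamma$. By Theorem~\ref{swap}, the algebra
$B=\Gamma\oplus(M\otimes_SN)$ satisfies $B\sim A$ and $\ell(B)=\ell-1$.
\end{proof}

\begin{Cor}\label{min}
Let $A$ be split. If $\mu(A)\geq3$, then the least number of simple modules of
an algebra singularly equivalent to $A$ is $\mu(A)$. If $\mu(A)\leq3$, and in
particular if $K_0(D_{sg}(A))$ is generated by two elements, then $A$ is
singularly equivalent to an algebra with three simple modules.
\end{Cor}

A Brauer tree algebra is derived equivalent to the algebra of a star with
exceptional vertex in the centre \cite{Rickard}. If the star has $e$ edges and
multiplicity $m$, its Cartan matrix is $(m+\delta_{ij})_{i,j}$, whose cokernel is
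cyclic of order $em+1$. This gives the first example of the introduction. The
second is the following.

\begin{Cor}\label{groups}
Let $G$ be a finite group and let $k$ be a splitting field for $G$ of
characteristic $p$. Let $r$ be the number of $p$-regular conjugacy classes whose
centralisers have order divisible by $p$. For $n\geq3$, the stable category
$\underline{\mathrm{mod}}(kG)$ is the singularity category of an algebra with $n$
simple modules if and only if $n\geq r$.
\end{Cor}

\begin{proof}
By a theorem of Brauer, the elementary divisors of the Cartan matrix of $kG$ are
the numbers $|C_G(x)|_p$, where $x$ runs through representatives of the
$p$-regular classes \cite[Chapter 3]{NT}. Hence $\mu(kG)=\max(r,1)$.
\end{proof}

For instance, $SL_2(2^f)$ has $2^f$ simple modules in characteristic $2$, while
$r=1$.

\begin{Rem}\label{local}
Theorem~\ref{main} fails for $n=1$. Let $A$ be the algebra with radical square
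zero whose quiver is an oriented cycle of length three. Then $\det C_A=2$, so
$K_0(D_{sg}(A))=\Z/2$ and $\mu(A)=1$. The algebra $A$ is selfinjective, and its
stable category has three indecomposable objects. By \eqref{K0}, a split basic
algebra with one simple module and the same Grothendieck group has dimension
two. It is therefore $k[x]/(x^2)$, whose stable category has only one
indecomposable object. So (1) does not imply (3).

We do not know whether the theorem holds for $n=2$. The essential use of
$n\geq3$ is in Claim~1, where each of the three terms of the resolution needs a
vertex of its own.
\end{Rem}

\section{Singular equivalences and Hochschild homology in degree zero}
\label{hochschild}

If $A\sim B$, then $HH_i(A)\simeq HH_i(B)$ for all $i>0$, by \cite{ZZ} and
\cite{Wang}. We can now say what happens to $HH_0(A)=A/[A,A]$. For a split
algebra $A$, put
$$h(A)=\dim HH_0(A)-\ell(A).$$

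\begin{Thm}\label{HH}
Let $A$ be a split algebra.
\begin{enumerate}
\item If $B$ is split and $B\sim A$, then $h(B)=h(A)$. In particular
$$\dim HH_0(B)\geq h(A)+\mu(A).$$
\item Every integer which is at least $h(A)+\max(\mu(A),3)$ is the dimension of
$HH_0(B)$ for some indecomposable split algebra $B\sim A$.
\end{enumerate}
\end{Thm}

The first part is the transfer argument of \cite{LZZ} and \cite{ZZ}, carried out
modulo idempotents. We recall the transfer in degree zero, see \cite{Bouc}. If
${}_AU_B$ is projective over $B$, then $t_U:HH_0(A)\to HH_0(B)$ sends the class
of $a$ to the Hattori--Stallings trace of left multiplication by $a$ on $U_B$.
The map $t_U$ is additive on short exact sequences of such bimodules, $t_A$ is
the identity, and $t_{U\otimes_BV}=t_V\circ t_U$.

\begin{proof}[Proof of Theorem~\ref{HH}]
Let $E(A)\subseteq HH_0(A)$ be the span of the classes of the idempotents.
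Conjugate idempotents have the same class. Since $A$ is split, representatives
of the conjugacy classes of primitive idempotents map to a basis of
$HH_0(A/\mathrm{rad}\,A)$. Hence $\dim E(A)=\ell(A)$, and $h(A)$ is the dimension
of $HH_0(A)/E(A)$.

For an idempotent $e$ of $A$, the element $t_U(e)$ is the trace of the identity
of the projective module $eU$, so it lies in $E(B)$. Thus $t_U$ induces a map
$$\bar t_U:HH_0(A)/E(A)\lra HH_0(B)/E(B).$$
If $U=Ae\otimes_ke'B$ for idempotents $e$ and $e'$, then $t_U(a)$ is a scalar
multiple of the class of $e'$. So $\bar t_U=0$ for every projective bimodule
$U$. By additivity, $\Omega^m_{A^e}(A)$ induces multiplication by $(-1)^m$.

Now let $U$ and $V$ give an equivalence with level $m$. Then
$\bar t_V\circ\bar t_U$ and $\bar t_U\circ\bar t_V$ are both multiplication by
$(-1)^m$, and so $h(A)=h(B)$. Since $\ell(B)\geq\mu(B)=\mu(A)$ by \eqref{K0},
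this proves (1). Part (2) follows from (1) and Theorem~\ref{main}.
\end{proof}

\begin{Rem}
When $\mu(A)\geq3$, Theorem~\ref{HH} and the invariance in positive degrees
describe all graded vector spaces $HH_*(B)$ with $B$ split and $B\sim A$.

There is also a consequence for the Auslander--Reiten conjecture. One might hope
to prove it for selfinjective algebras by finding an invariant of singular
equivalences with level which bounds $\ell(A)$ from below for all algebras, with
equality for selfinjective algebras without simple blocks. By
Theorem~\ref{main}, any such lower bound is at most $\max(\mu(A),3)$ on split
algebras. Brauer tree algebras therefore show that no such invariant exists.
\end{Rem}

\end{document}
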